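\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{question}[equation]{Question}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{M}}
\newcommand{\gt}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\pr}{\mathrm{pr}}
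\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title[Bounds on $u$-torsion in all degrees]{Bounds on $u$-torsion in prismatic cohomology in all degrees, with and without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We bound the $u$-torsion in Breuil--Kisin prismatic cohomology, in every degree $i$ and for every ramification index $e$, by the $p$-divisibility of a power of Fontaine's period $t$. For proper formal schemes, $i$ may be replaced by the largest $b$ for which $\rH^b(\Omega^{i-b})$ has torsion. We then extend the bound beyond the proper case. Among smooth formal schemes with finite higher coherent cohomology, it is attained for every base field and every degree. This determines the largest possible exponent of the kernel of the specialization map in mod $p^n$ \'etale cohomology for that class. The extremal examples are not proper.
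\end{abstract}

\maketitle

\section{Introduction}

Let $\cO_K$ be a complete DVR of mixed characteristic $(0,p)$, with perfect residue field $k$ and ramification index $e$. Let $\cX$ be a smooth formal scheme over $\cO_K$. When $\cX$ is proper, Li and Liu \cite{LL2} showed that the module
\[
\m^i := \rH^i_{\Prism}(\cX/\s)[u^\infty]
\]
accounts for several discrepancies between the two fibres of $\cX$. Their main result \cite[Theorem 1.4]{LL2} says that $\m^i=0$ if $e(i-1)<p-1$, and that $p^{i-1}\in\Ann(\m^i)+(u)$ if $e(i-1)<2(p-1)$. It also describes the boundary case $e(i-1)=p-1$. They asked for bounds valid for all $e$ and $i$ \cite[Question 1.12]{LL2}, and Gabber and Li \cite{GL} found such bounds.

The results of this paper are governed by one constant. Let $t=\log[\epsilon]$ be Fontaine's period, and set
\[
c(e,h):=\max\{c \mid t^h\in p^c A_{\mathrm{crys}}(\cO_C/\pi)\}.
\]
This integer depends only on $p$, $e$ and $h$, and Lemma \ref{formula} gives an elementary formula for it. It vanishes exactly when $eh<p-1$, and it grows linearly in $h$. If $e$ divides $p-1$, then
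\[
c(e,h)=\sum_{j\ge0}\Big\lfloor \frac{eh}{p^j(p-1)}\Big\rfloor .
\]
For $e=1$ this is the exponent of $p$ in Minkowski's bound for finite subgroups of $\mathrm{GL}_h(\mathbb{Q})$.

\subsection*{Kernel of specialization}
Call $\cX$ \emph{$1$-convex} if $\rH^j(\cX,\mathcal F)$ is a finitely generated $\cO_K$-module for every coherent $\mathcal F$ and every $j\geq1$. Proper formal schemes are $1$-convex. Consider the specialization map
\[
\Sp^i_n\colon \rH^i_{\et}(\cX_{\bar k},\Z/p^n)\to \rH^i_{\et}(\cX_C,\Z/p^n).
\]

\begin{theorem}[Theorem \ref{kernel} and Corollary \ref{sharp}]\label{A}
Let $i\ge2$ and $n\in\mathbb N$.
\begin{enumerate}
\item If $\cX$ is smooth and $1$-convex, then $p^{c(e,i-1)}$ annihilates $\ker(\Sp^i_n)$.
\item For every $K$ and every $n\geq c(e,i-1)$, there is a smooth $1$-convex $\cX$ over $\cO_K$ such that $\ker(\Sp^i_n)$ has an element of order $p^{c(e,i-1)}$.
\end{enumerate}
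\end{theorem}

\subsection*{Prismatic input}
In the proper case the relevant parameter is not the degree, but the position of the torsion in Hodge cohomology.

\begin{theorem}[Theorem \ref{hodge}]\label{B}
Let $\cX$ be smooth and proper, and let $1\le b\le i$. Assume that $\rH^j(\cX,\Omega^{i-j})$ is torsion free for all $j>b$. This is no condition if $b=i$.
\begin{enumerate}
\item If $e(b-1)<p-1$, then $\m^i=0$.
\item For all $e$ and $b$, we have $p^{c(e,b-1)}\in\Ann(\m^i)+(u)$.
\item If $p$ is odd and $e\mid p-1$, then $p^{c(e,b-1)}\m^i=0$.
\end{enumerate}
\end{theorem}

Without properness the $u$-torsion is unbounded, already for the mod $p$ cohomology of $\mathbb G_m$. We therefore consider \emph{finite subcrystals}: submodules of finite length that are stable under Frobenius and under the crystal structure (Definition \ref{subcrystal}). For proper $\cX$, the whole $u^\infty$-torsion is a finite subcrystal.

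\begin{theorem}[Theorem \ref{main} and Corollary \ref{sharp}]\label{C}
The conclusions of Theorem \ref{B}, with $b=i$, hold for every finite subcrystal of the $i$-th prismatic cohomology, integral or mod $p^n$, of any smooth $\cX$. In this generality the constant $c(e,i-1)$ cannot be lowered for any $K$ or any $i$.
\end{theorem}

\begin{remark}
\leavevmode
\begin{enumerate}
\item If $e(i-1)<2(p-1)$, then $c(e,i-1)\le1$. So the power $p^{i-1}$ in \cite[Theorem 1.4 (2)]{LL2} can be replaced by $p$.
\item The estimate for $\Ann(\m^i)+(u)$ in \cite[\S2]{GL} grows like $i\log_p i$ for fixed $e$. It uses only the Frobenius. Our linear bound comes from using the crystal structure as well. Low degrees are also treated in \cite[Appendix A]{AY}.
\item Two special values of the constant are familiar. The number $c(e,1)=\lfloor\log_p\frac{pe}{p-1}\rfloor$ is Bondarko's constant for finite flat group schemes \cite{Bon}. The number $c(1,h)$ occurs in Berger's work on Wach modules \cite{Ber}.
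\end{enumerate}
\end{remark}

\subsection*{Example and open questions}
The examples come from a variant of Jouanolou's trick. Take a smooth projective $B$ and sections $s_1,\dots,s_r$ generating a sufficiently ample line bundle. In place of the equation $\sum s_jy_j=1$, impose
\[
s_1y_1+\dots+s_ry_r=\pi .
\]
The resulting affine bundle over $B$ contains a copy of $B_k$. On a small \'etale neighborhood of this copy, a class from $\rH^i_{\et}(B_{\bar k},\Z/p^n)$ dies on the geometric generic fibre if and only if $p^{c(e,i-1)}$ kills it (Theorem \ref{example}).

One would most like to have Theorem \ref{A} (2) with $\cX$ proper, and we do not prove this. For $i=2$ and $\cO_K=W(\bar k)[\zeta_{p^n}]$, the proper example \cite[Example 1.10]{LL2} does attain the constant. We also do not know how to remove the hypothesis from Theorem \ref{B} (3).

\begin{question}
Is $c(e,i-1)$ attained by a smooth proper formal scheme for every $K$ and $i$? Does $p^{c(e,i-1)}$ always annihilate $\m^i$?
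\end{question}

Section \ref{algebra} contains the commutative algebra. Sections \ref{prismatic} and \ref{application} prove the upper bounds, and Section \ref{examples} constructs the examples.

\subsection*{Notation and Conventions}
Let $W=W(k)$, let $\pi$ be a uniformizer with Eisenstein polynomial $E$, and let $(\s=W[\![u]\!],(E))$ be the Breuil--Kisin prism, with $\varphi(u)=u^p$. Let $C$ be a completed algebraic closure of $K$. We use the faithfully flat map $\s\to A_{\inf}$ given by $u\mapsto[\pi^\flat]$. The valuation $v$ on $C^\flat$ satisfies $v(\pi^\flat)=1$.

Let $\epsilon=(1,\zeta_p,\dots)$, so that $v(\epsilon-1)=\frac{ep}{p-1}$. Put
\[
\mu=[\epsilon]-1,\qquad \gt=\varphi^{-1}(\mu),\qquad \xi=\mu/\gt .
\]
Then $\xi$ generates $EA_{\inf}$.

Formal schemes are $p$-adic, quasi-compact and separated. We write $\cX_0$ for the special fibre and $\cX_C$ for the geometric rigid generic fibre. The Frobenius twist $\Prism^{(1)}$ of relative prismatic cohomology carries the Nygaard filtration $\Fil^\bullet_{\mathrm N}$ \cite[\S15]{BS1}. Complexes are reduced mod $p^n$ in the derived sense, and $n=\infty$ means no reduction.

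\section{A period ring and its ideals}\label{algebra}

\subsection{The constant}
Let $R=\cO_C/\pi=\cO_C^\flat/\pi^\flat$ and $D=A_{\mathrm{crys}}(R)$. Thus $D$ is the $p$-completion of $A_{\inf}\big[[\pi^\flat]^j/j!\big]_{j\geq1}$. It is $p$-torsion free, and $D/p$ is free over $\cO_C^\flat/(\pi^\flat)^p$ on the elements
\[
\gamma_{pj}=[\pi^\flat]^{pj}/(pj)!,\qquad j\ge0 .
\]
The elements $t$ and $\mu$ differ by a unit of $A_{\mathrm{crys}}$ \cite[Lemma 12.2]{BMS1}, hence by a unit of $D$. So either may be used to define $c(e,h)$. Note that $c(e,0)=0$.

\begin{lemma}\label{formula}
For $h\ge1$, write $\big(\sum_{j\in\Z}p^{-j}T^{p^j}\big)^h=\sum_r a_{h,r}T^r$, where $r$ runs over the positive elements of $\Z[1/p]$. Then
\[
c(e,h)=\min_r\Big\{v_p(a_{h,r})+v_p\Big(\Big\lfloor\frac{epr}{p-1}\Big\rfloor!\Big)\Big\}.
\]
\end{lemma}

Each $a_{h,r}$ is a finite sum, since $r$ is a sum of $h$ powers of $p$ in only finitely many ways.

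\begin{proof}
Write $\epsilon=\mathrm{AH}(x)$, where $\mathrm{AH}$ is the Artin--Hasse exponential. Then $\nu:=v(x)=\frac{ep}{p-1}$. Taking logarithms in $[\epsilon]=\lim_j \mathrm{AH}([x^{1/p^j}])^{p^j}$ gives the standard expansion $t=\sum_{j\in\Z}p^{-j}[x^{p^j}]$.

Put $b_r=[x^r]/\lfloor r\nu\rfloor!\in D$. Then
\[
t^h=\sum_r a_{h,r}\lfloor r\nu\rfloor!\cdot b_r .
\]
The coefficients lie in $\Z_p$ and tend to $0$, because the numbers $p^{-j}\lfloor p^j\nu\rfloor!$ do so as $j\to\pm\infty$.

It remains to see that the $b_r$ are $\mathbb F_p$-linearly independent in $D/p$. If $j=\lfloor r\nu/p\rfloor$, then $b_r$ reduces to $\gamma_{pj}$ times an element of valuation $r\nu-pj<p$. For fixed $j$ these valuations are distinct.
\end{proof}

\begin{proposition}\label{values}
Let $h\geq1$, and let $s\ge0$ be the least integer with $e<p^s(p-1)$.
\begin{enumerate}
\item We have $c(e,h)>0$ if and only if $eh\ge p-1$.
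\item We have $sh+v_p(h!)\le c(e,h)\le sh+v_p\big(\lfloor \frac{eh}{p^{s-1}(p-1)}\rfloor!\big)$.
\item If $e\mid p-1$, then $c(e,h)=m+v_p(m!)$, where $m=\lfloor \frac{eh}{p-1}\rfloor$.
\end{enumerate}
\end{proposition}

In particular $c(e,1)=s$, and $c(e,h)\le1$ whenever $eh<2(p-1)$.

\begin{proof}
(1): The reduction of $\mu^h$ is $(\epsilon-1)^h\in\cO_C^\flat/(\pi^\flat)^p\subset D/p$.

(2): Take $r=hp^{-s}$ in Lemma \ref{formula}. The decomposition $r=p^{-s}+\dots+p^{-s}$ contributes $p^{sh}$ to $a_{h,r}$. By the inequality of arithmetic and geometric means, every other decomposition contributes a higher power of $p$. This gives the upper bound.

For the lower bound, we claim that
\begin{equation}\label{superadditive}
c(e,ah)\ge a\,c(e,h)+v_p(a!)\qquad\text{for all } a\ge0 .
\end{equation}
The element $z=t^h/p^{c(e,h)}$ satisfies $\varphi(z)=p^hz$, so $z^p=0$ in $D/p$. Write $z\equiv\sum z_j\gamma_{pj}$ mod $p$. Then $z_0^p=0$, so $\pi^\flat$ divides $z_0$. Hence $z$ lies in the divided power ideal $\ker(D\to R)$, and $z^a\in a!D$. This proves the claim.

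If $s\ge1$, then $\epsilon^{1/p^s}\equiv1$ mod $\pi^\flat$, so $t=p^s\log[\epsilon^{1/p^s}]\in p^sD$. Thus $c(e,1)\ge s$ in all cases, and \eqref{superadditive} gives the lower bound.

(3): The upper bound in (2) equals $m+v_p(m!)$. For the reverse inequality, apply (1) and \eqref{superadditive} to $t^{(p-1)/e}$, with $a=m$.
\end{proof}

\subsection{Horizontal ideals}
Let $\s'$ be the coproduct of $\s$ with itself among prisms over $\cO_K$. The two maps $\iota_1,\iota_2\colon\s\to\s'$ are faithfully flat, and $\s$ covers the final object of the absolute prismatic topos of $\cO_K$; see \cite[Example 2.6 and Construction 7.13]{BS2}. Call an ideal $I\subset\s$ \emph{horizontal} if $\iota_1(I)\s'=\iota_2(I)\s'$.

The following lemma is an ideal-theoretic counterpart of the almost annihilation of torsion in $A_{\inf}$-cohomology by $\mu^{i-1}$, proved in \cite[\S3]{GL}.

\begin{lemma}\label{period}
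Let $I\subset\s$ be an ideal of finite colength with $E^hI\subset\varphi(I)\s$. Then $\gt^h\in IA_{\inf}$.
\end{lemma}

\begin{proof}
Let $\mathcal I=IA_{\inf}$, so that $\xi^h\mathcal I\subset\varphi(\mathcal I)$. Apply $\varphi^{-1},\dots,\varphi^{-j}$ and combine the resulting inclusions. Since $\varphi^{-1}(\xi)\cdots\varphi^{-j}(\xi)=\gt/\varphi^{-j}(\gt)$, we obtain $\gt^h\varphi^{-j}(\mathcal I)\subset\mathcal I$.

Choose $N$ with $u^N\in I$. Then the class of $\gt^h$ in $A_{\inf}/\mathcal I$ is killed by $[\pi^\flat]^{N/p^j}$ for every $j$. No nonzero element of $R$ has this property. By flatness, $A_{\inf}/\mathcal I$ is a finite successive extension of copies of $A_{\inf}/(p,u)=R$. So the class is zero.
\end{proof}

\begin{proposition}\label{ideal}
Let $I\subset\s$ be a horizontal ideal of finite colength with $E^hI\subset\varphi(I)\s$.
\begin{enumerate}
\item We have $p^{c(e,h)}\in I+(u)$.
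\item If $p$ is odd and $e\mid p-1$, then $p^{c(e,h)}\in I$.
\end{enumerate}
\end{proposition}

Part (1) uses the classical fact that a crystal is constant on a divided power disc; see \cite{AY} for a prismatic account. The device in part (2) comes from the theory of Wach modules, cf.\ \cite{Ber}.

\begin{proof}
(1): Write $I+(u)=(p^\gamma,u)$. Define maps of $\delta$-rings $f_1,f_2\colon\s\to D$ that restrict to $\varphi$ on $W$ and satisfy
\[
f_1(u)=[\pi^\flat]^p,\qquad f_2(u)=0 .
\]
They agree mod $p$, and they send $E$ into $pD$. So they are maps of prisms to $(D,(p))$ inducing the same map $\cO_K\to D/p$. They therefore come from a map $\s'\to D$, and horizontality gives
\[
f_1(I)D=f_2(I)D=p^\gamma D .
\]
The map $f_1$ is the composite $\s\to A_{\inf}\xrightarrow{\varphi}A_{\inf}\to D$. By Lemma \ref{period}, we get $\mu^h=\varphi(\gt)^h\in p^\gamma D$. Hence $\gamma\le c(e,h)$.

(2): By faithfully flat base change we may assume $k=\bar k$. Then $\cO_K\subset W[\zeta_p]$, so $Q=W[\![q-1]\!]$, with the ideal $([p]_q)$, is a prism over $\cO_K$. Sending $q$ to $[\epsilon^{1/p}]$ defines a faithfully flat map $Q\to A_{\inf}$ of prisms over $\cO_K$. It takes $q-1$ to $\gt$.

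Since $I$ is horizontal, $\s/I$ descends to a prismatic crystal $\mathcal R$ in perfect complexes on $\cO_K$, with a global section $1$. Let $N=\mathcal R(Q)$. Then $N\otimes_QA_{\inf}=A_{\inf}/IA_{\inf}$. So $N$ is an ordinary module, and $(q-1)^hN=0$ by Lemma \ref{period}. It suffices to show that $p^{c(e,h)}$ kills $1\in N$.

Let $g$ topologically generate the subgroup of index $e$ in $\Z_p^\times$. Then $\sigma(q)=q^g$ defines an automorphism of the prism $Q$ over $\cO_K$. It acts on $N$ and fixes $1$. The map of prisms $Q\to W$, $q\mapsto1$, is $\sigma$-invariant. Hence $\sigma$ acts trivially on $\mathcal R(W)=N\otimes^{\LL}_QW$, and in particular on
\[
\mathrm{Tor}_1^Q(N,W)=N[q-1]\otimes_W (q-1)/(q-1)^2 .
\]
Thus $\sigma$ acts on $N[q-1]$ by $g^{-1}$.

Multiplication by $(q-1)^{j-1}$ embeds $N[(q-1)^j]/N[(q-1)^{j-1}]$ into $N[q-1]$, so $\sigma$ acts on this quotient by $g^{-j}$. Consequently $\prod_{j=1}^h(\sigma-g^{-j})$ kills $N$, and $\prod_{j=1}^h(g^j-1)$ kills $1$.

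Finally, $v_p(g^j-1)$ equals $1+v_p(j)$ if $\frac{p-1}e$ divides $j$, and equals $0$ otherwise. By Proposition \ref{values} (3), these valuations add up to $c(e,h)$.
\end{proof}

\section{Prismatic cohomology in arbitrary degree}\label{prismatic}

\subsection{Structure of finite subcrystals}
Let $\cX$ be smooth over $\cO_K$, let $i\ge1$, and let $n\in\mathbb N\cup\{\infty\}$. For a bounded prism $(P,J)$ over $\cO_K$, write
\[
\rH^i_n(P)=\rH^i\big(\RG_{\Prism}(\cX_{P/J}/P)/p^n\big).
\]

\begin{definition}\label{subcrystal}
A \emph{finite subcrystal} of $\rH^i_n(\s)$ is a Frobenius-stable $\s$-submodule $M$ of finite length whose images under $\iota_1$ and $\iota_2$ generate the same $\s'$-submodule of $\rH^i_n(\s')$.
\end{definition}

\begin{lemma}\label{flat}
\leavevmode
\begin{enumerate}
\item Let $\s\to P$ be a faithfully flat map of bounded prisms. Then $\rH^i_n(\s)\to\rH^i_n(P)$ is injective. So is $M\otimes_\s P\to\rH^i_n(P)$, for every submodule $M\subset\rH^i_n(\s)$ of finite length.
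\item The annihilator of a finite subcrystal is horizontal.
\item If $\cX$ is proper, then $\rH^i_n(\s)[u^\infty]$ is a finite subcrystal.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Lifting a basis of $P/(p,u)$ exhibits $P$ as the completion of a free $\s$-module, with $1$ as a basis element. By base change for prismatic cohomology, each coordinate $P\to\s$ induces a map $\rH^i_n(P)\to\rH^i_n(\s)$. The coordinate attached to $1$ gives a retraction. On $M\otimes_\s P=\bigoplus M$, these maps are the projections.

(2): By (1) and flatness, the submodule generated by $\iota_j(M)$ has annihilator $\iota_j(\Ann M)\s'$.

(3): The torsion in $\rH^i_n(\s)$ is killed by a power of $p$ \cite[Proposition 4.3]{BMS1}. So the $u^\infty$-torsion is the $(p,E)$-power torsion, and it has finite length. It is stable under Frobenius. The complex $\RG_{\Prism}(\cX/\s)$ is perfect and $\iota_j$ is flat. Hence either pullback of this submodule is the $(p,E)$-power torsion of $\rH^i_n(\s')$.
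\end{proof}

We shall use the fact that the divided Frobenius
\begin{equation}\label{injective}
\varphi_{i-1}\colon \rH^i(\cX,\Fil^{i-1}_{\mathrm N}/p^n)\to\rH^i_n(\s)
\end{equation}
is injective \cite[Lemma 7.8 (3)]{LL1}. Properness plays no role here. Indeed, the cone of $\varphi_{i-1}\colon\Fil^{i-1}_{\mathrm N}\to\Prism$ is a finite successive extension of the complexes $\Omega^{\ge j}_{\cX/\cO_K}$ with $j\geq i$. These lie in degrees $\ge i$, also after reduction mod $p^n$.

\begin{theorem}\label{main}
Let $M\subset\rH^i_n(\s)$ be a finite subcrystal. Then $p^{c(e,i-1)}\in\Ann(M)+(u)$. In particular, $M=0$ if $e(i-1)<p-1$. If $p$ is odd and $e\mid p-1$, then $p^{c(e,i-1)}M=0$.
\end{theorem}

\begin{proof}
Let $I=\Ann(M)$. We argue as in \cite[Proposition 3.1]{LL2}. By flatness of $\varphi$, the module $\varphi^*M$ is a submodule of $\rH^i(\cX,\Prism^{(1)}/p^n)$, and its annihilator is $\varphi(I)\s$.

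Let $M'$ be the image of $\varphi^*M$ under the map induced by $E^{i-1}\colon\Prism^{(1)}\to\Fil^{i-1}_{\mathrm N}$. The composite of this map with \eqref{injective} is the linearized Frobenius. So $M'$ embeds into $M$, and $IM'=0$. The inclusion $\Fil^{i-1}_{\mathrm N}\to\Prism^{(1)}$ maps $M'$ onto $E^{i-1}\varphi^*M$. Therefore $E^{i-1}I\subset\varphi(I)\s$.

Now apply Lemma \ref{flat} (2), Proposition \ref{ideal} and Proposition \ref{values} (1).
\end{proof}

\subsection{The role of Hodge torsion}

\begin{theorem}\label{hodge}
Let $\cX$ be smooth and proper, and let $1\le b\le i$. Assume that $\rH^j(\cX,\Omega^{i-j})$ is torsion free for all $j>b$. Then $I=\Ann(\m^i)$ satisfies
\[
E^{b-1}I\subset\varphi(I)\s .
\]
Consequently the three conclusions of Theorem \ref{B} hold.
\end{theorem}

\begin{proof}
Let $a=i-b$, let $F^j=\rH^i(\cX,\Fil^j_{\mathrm N})$, and let $T^j=F^j[u^\infty]$. Thus $T^0=\varphi^*\m^i$. We use two consequences of rational $p$-adic Hodge theory.
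\begin{itemize}
\item The kernel of $F^j\to F^0$ has finite length \cite[Proposition 7.12]{LL1}.
\item The Hodge--Tate spectral sequence for $\overline{\Prism}=\Prism/E$ degenerates after inverting $p$. This follows by counting dimensions, since the Betti numbers of $\cX_C$ are the sums of its Hodge numbers \cite[Theorem 13.3]{BMS1}.
\end{itemize}

We first show that $\rH^i(\cX,\tau^{\le j}\overline{\Prism})$ is a torsion free $\cO_K$-module for $j<a$. There is an exact sequence
\[
\rH^{i-1-j}(\cX,\Omega^j)\to\rH^i(\cX,\tau^{\le j-1}\overline{\Prism})\to\rH^i(\cX,\tau^{\le j}\overline{\Prism})\to\rH^{i-j}(\cX,\Omega^j).
\]
The first arrow has torsion image, and its target is torsion free by induction. So it vanishes. The last term is torsion free because $i-j>b$. This proves the assertion.

Next we show that $T^{j+1}\to T^j$ is surjective for $j<a$. We have $\gr^j_{\mathrm N}\cong\tau^{\le j}\overline{\Prism}$ up to a twist \cite[Theorems 15.2 and 15.3]{BS1}. Hence an element of $T^j$ maps to zero in $\rH^i(\cX,\gr^j_{\mathrm N})$, and so lifts to $F^{j+1}$. The kernel of $F^{j+1}\to F^j$ has finite length, so the lift lies in $T^{j+1}$.

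Thus $T^a\to T^0$ is surjective. The composite
\[
T^a\xrightarrow{E^{b-1}}T^{i-1}\to T^0
\]
therefore has image $E^{b-1}\varphi^*\m^i$. By \eqref{injective}, the middle term embeds into $\m^i$, so it is killed by $I$. This proves the inclusion. The last sentence follows from Lemma \ref{flat} and Propositions \ref{values} and \ref{ideal}.
\end{proof}

\section{Geometric application}\label{application}

Let $\cX$ be smooth and let $n$ be finite. The \'etale comparison theorem \cite[Theorem 9.1]{BS1} gives
\begin{equation}\label{etale}
\RG_{\et}(\cX_C,\Z/p^n)\cong\big(\RG_{\Prism}(\cX_{\cO_C}/A_{\inf})[1/\xi]/p^n\big)^{\varphi=1}.
\end{equation}
Under this identification, specialization is induced by the unit map $\Z/p^n\to\Prism/p^n$ of \'etale sheaves. For $x\in\rH^i_{\et}(\cX_0,\Z/p^n)$, let $\tilde x\in\rH^i_n(\s)$ be its image under the unit map.

\begin{lemma}\label{class}
Assume that $x$ has zero image in $\rH^i_{\et}(\cX_C,\Z/p^n)$.
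\begin{enumerate}
\item The module $\s\tilde x$ is a finite subcrystal.
\item Suppose that $\rH^{i-1}(\cX_0,\cO)$ is finite dimensional and that $p^\gamma\in\Ann(\tilde x)+(u)$. Then $p^\gamma x$ has zero image in $\rH^i_{\et}(\cX_{\bar k},\Z/p^n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): By \eqref{etale}, the image of $\tilde x$ in $\rH^i_n(A_{\inf})$ is killed by a power of $\xi$. Since $n$ is finite, it is killed by a power of $u$. By Lemma \ref{flat} (1), so is $\tilde x$. Hence $\s\tilde x$ has finite length. The unit map is compatible with Frobenius and with change of prism, so $\varphi(\tilde x)=\tilde x$ and $\iota_1(\tilde x)=\iota_2(\tilde x)$.

(2): The class $p^\gamma\tilde x$ is divisible by $u$. By the crystalline comparison \cite[Theorem 1.8]{BS1}, the class $p^\gamma x$ dies in $\rH^i_{\mathrm{crys}}(\cX_0/W_n)$, hence in $\rH^i(\cX_{\bar k},W_n\cO)$.

The module $\rH^{i-1}(\cX_{\bar k},W_n\cO)$ has finite length over $W(\bar k)$, so $F-1$ is surjective on it. By the Artin--Schreier--Witt sequence, $\rH^i_{\et}(\cX_{\bar k},\Z/p^n)$ injects into $\rH^i(\cX_{\bar k},W_n\cO)$.
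\end{proof}

\begin{theorem}\label{kernel}
If $\rH^{i-1}(\cX_0,\cO)$ is finite dimensional, then $p^{c(e,i-1)}$ annihilates $\ker(\Sp^i_n)$.
\end{theorem}

\begin{proof}
After base change along $W\to W(\bar k)$, we may assume $k=\bar k$. Now combine Lemma \ref{class} with Theorem \ref{main}.
\end{proof}

\section{An example}\label{examples}

Fix $i\ge2$ and $n\in\mathbb N$. Put $h=i-1$ and $c=c(e,h)$.

\begin{theorem}\label{example}
Let $B$ be a smooth projective $\cO_K$-scheme with geometrically connected fibres. There is a smooth $1$-convex formal scheme $\cX$ over $\cO_K$, with a map to $B$, such that:
\begin{enumerate}
\item the pullback $\rH^i_{\et}(B_{\bar k},\Z/p^n)\to\rH^i_{\et}(\cX_{\bar k},\Z/p^n)$ is injective;
\item the pullback of a class $x$ lies in $\ker(\Sp^i_n)$ if and only if $p^cx=0$.
\end{enumerate}
\end{theorem}

\begin{construction}
By Serre vanishing, there is a very ample line bundle $\mathcal L$ on $B$ with
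\[
\rH^j(B,\Omega^a_{B/\cO_K}\otimes\mathcal L^l)=0\qquad\text{for all } j,l\ge1 \text{ and } a\geq0 .
\]
Choose generating sections $s_1,\dots,s_r$, and let $\mathbb V=\Spec_B\mathrm{Sym}(\mathcal L^{\oplus r})$. The section $\mathbf s=(s_1,\dots,s_r)$ is a function on $\mathbb V$ which is linear and nonzero on each fibre. So $\mathbf s\colon\mathbb V\to\mathbb A^1$ is smooth. Let $Y=\mathbf s^{-1}(\pi)$, and let $Z\cong B_k$ be the intersection of $Y$ with the zero section.

The ring $S=\rH^0(\mathbb V,\cO)$ is the section ring of the ample bundle $\mathcal L\boxtimes\cO(1)$ on $B\times\mathbb P^{r-1}$. The map $\mathbb V\to\Spec S$ is projective. It contracts the zero section to the vertex $\Spec\cO_K$, and it is an isomorphism elsewhere. Hence
\[
Y\to Y^{\mathrm{aff}}:=\Spec S/(\mathbf s-\pi)
\]
is projective, sends $Z$ to a $k$-point $z$, and is an isomorphism away from $z$.

Let $U$ run through the affine \'etale neighborhoods of a geometric point over $z$. Let $\cX_U$ be the $p$-adic completion of $Y\times_{Y^{\mathrm{aff}}}U$, and let $Z_U=Z\times_{Y^{\mathrm{aff}}}U$.
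\end{construction}

Each $\cX_U$ is smooth over $\cO_K$. It is $1$-convex, because the higher direct images of a coherent sheaf on it are coherent sheaves on the completion of $U$, supported at finitely many closed points.

For a contravariant functor $G$ with values in complexes, write $G(Y,Z)$ for the fibre of $G(Y)\to G(Z)$.

\begin{lemma}\label{acyclic}
For every $a\geq0$, the complex $\Phi^a=\RG(-,\wedge^a\LL_{-/\cO_K})(Y,Z)$ lies in $D^{\le0}$. Its cohomology is finitely generated over $\cO(Y^{\mathrm{aff}})$.
\end{lemma}

\begin{proof}
Finite generation follows from properness over $Y^{\mathrm{aff}}$. The pair $(Y,Z)$ is the derived base change of $(\mathbb V,B)$ along $\pi\colon\Spec\cO_K\to\mathbb A^1$. So it suffices to prove that
\[
\Theta^a=\RG(-,\wedge^a\LL_{-/\mathbb A^1})(\mathbb V,B)
\]
lies in $D^{\le0}$.

Let $\Psi^a=\RG(-,\Omega^a_{-/\cO_K})(\mathbb V,B)$. This is the part of $\RG(\mathbb V,\Omega^a)$ of positive weight for the scaling action. The part of weight $l\geq1$ is the cohomology of a successive extension of bundles $\Omega^{a'}_B\otimes\mathcal L^l$. So $\Psi^a$ is concentrated in degree $0$.

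The transitivity triangle for cotangent complexes gives exact triangles
\[
\Theta^{a-1}\to\Psi^a\to\Theta^a,\qquad\text{with }\Theta^{-1}=0 .
\]
We conclude by induction on $a$.
\end{proof}

The conclusion of the lemma persists after \'etale base change on $Y^{\mathrm{aff}}$, and after derived base change along $\cO_K\to\cO_C/p$ or $\cO_K\to\bar k$.

Next we recall the syntomic complexes of \cite{BMS2}; see also \cite[\S5 and \S7]{BL}. Let $A$ be $A_{\inf}$ or its quotient $W(\bar k)$, in which $\xi$ becomes $p$. For derived formal schemes over $A/\xi$, use the left Kan extended prismatic cohomology relative to $A$, with its Nygaard filtration. Then
\[
\Z_p(h)=\fib\big(\can-\phi_h\colon\Fil^h_{\mathrm N}\to\Prism^{(1)}\big).
\]
Here $\can$ is the canonical $A$-linear map, and $\phi_h=\varphi/\varphi(\xi)^h$ is semilinear.

The following proposition is modelled on the rigidity theorem for henselian pairs of Antieau--Mathew--Morrow--Nikolaus \cite[Theorem 5.2]{AMMN}. Lemma \ref{acyclic} takes the place of affineness.

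\begin{proposition}\label{rigidity}
For every $j>h$, we have
\[
\colim_U\,\rH^j\big(\Z/p^n(h)(\cX_{U,\cO_C},Z_{U,\cO_C})\big)=0 .
\]
\end{proposition}

\begin{proof}
By d\'evissage we may assume $n=1$.

\emph{Step 1: reduction to the residue field.} Fix $U$. Let $N$ and $P$ be the values of $\Fil^h_{\mathrm N}/p$ and $\Prism^{(1)}/p$ on our pair. They are derived $\pi^\flat$-complete complexes over $\cO_C^\flat$.

The graded piece $\gr^a_{\mathrm N}$ is the $a$-th step of the conjugate filtration on Hodge--Tate cohomology. So the cone of $\can\colon N\to P$ is a finite successive extension of base changes of the $\Phi^a[-a]$ with $a<h$. By Lemma \ref{acyclic}, the complex $G=\fib(\can)$ lies in $D^{\le h}$.

For an ideal $\mathfrak a$ of $\cO_C^\flat$, or a quotient of two ideals, put
\[
F(\mathfrak a)=\fib\big(1\otimes\can-\varphi\otimes\phi_h\colon\mathfrak a\otimes^{\LL}N\to\mathfrak a\otimes^{\LL}P\big).
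\]
The complex in the statement is $F(\cO_C^\flat)$.

Let $\varpi$ be a nonzero element of the maximal ideal $\mathfrak m^\flat$. For $l\ge1$, Frobenius vanishes on $(\varpi^l)/(\varpi^{l+1})$. Hence
\[
F\big((\varpi^l)/(\varpi^{l+1})\big)=(\varpi^l)/(\varpi^{l+1})\otimes^{\LL}G\in D^{\le h}.
\]
So the tower $F((\varpi)/(\varpi^l))$ lies in $D^{\le h}$, and its transition maps are surjective on $\rH^h$. By completeness its limit is $F((\varpi))$, which therefore lies in $D^{\le h}$.

Passing to the colimit over $\varpi$ gives $F(\mathfrak m^\flat)\in D^{\le h}$. It thus suffices to prove the proposition for $F(\bar k)$. By base change along $A_{\inf}\to W(\bar k)$, this is the value of $\Z/p(h)$ on the pair
\[
\mathcal P_U=(\cX_{U,\bar k},\ Z_U\otimes^{\LL}_{\cO_K}\bar k).
\]

\emph{Step 2: a two-term complex.} Let $\mathcal B^a$ and $\mathcal Q^a$ be the left Kan extensions of $d\Omega^{a-1}$ and $\Omega^a/d\Omega^{a-1}$ from polynomial $\bar k$-algebras. Cotangent complexes are now relative to $\bar k$. The Cartier isomorphism gives exact triangles
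\[
\wedge^{a-1}\LL\xrightarrow{C^{-1}}\mathcal Q^{a-1}\xrightarrow{d}\mathcal B^a,
\qquad
\mathcal B^a\to\wedge^a\LL\xrightarrow{\pr}\mathcal Q^a,
\]
and $\mathcal Q^0=\cO$. By Lemma \ref{acyclic} and induction on $a$, the complexes $\mathcal B^a(\mathcal P_U)$ and $\mathcal Q^a(\mathcal P_U)$ lie in $D^{\le0}$. In particular $\pr$ is surjective on $\rH^0$.

On smooth $\bar k$-algebras, $\Z/p(h)[h]$ is the \'etale cohomology of $\Omega^h_{\log}$ \cite[Corollary 8.21]{BMS2}. This sheaf is the kernel of the surjection of \'etale sheaves $\pr-C^{-1}\colon\Omega^h\to\Omega^h/d\Omega^{h-1}$ \cite[Chapter 0, \S2.4]{Ill}. Left Kan extension and Zariski descent give
\[
F(\bar k)[h]=\fib\big(\pr-C^{-1}\colon\wedge^h\LL(\mathcal P_U)\to\mathcal Q^h(\mathcal P_U)\big).
\]
So $F(\bar k)\in D^{\le h+1}$, and its $\rH^{h+1}$ is the cokernel of $\pr-C^{-1}$ on $\rH^0$.

\emph{Step 3: the cokernel dies in the colimit.} Let
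\[
T=\colim_U\cO(U_{\bar k})=\cO^{\mathrm{sh}}_{Y^{\mathrm{aff}}_k,z}\otimes_k\bar k .
\]
This ring is a filtered colimit of finite products of strictly henselian local rings. So every surjective \'etale map from an affine scheme to $\Spec T$ has a section.

By Lemma \ref{acyclic}, the $T$-module $\colim_U\rH^0(\wedge^h\LL(\mathcal P_U))$ has finitely many generators $\omega_1,\dots,\omega_d$. Since $\pr$ is surjective, we may write $C^{-1}(\omega_j)=\pr(\sum_l a_{lj}\omega_l)$ with $a_{lj}\in T$.

The functor $\mathcal Q^h$ is a module over $\cO$, with $f$ acting on forms by $f^p$. For this structure, $C^{-1}(f\omega)=f\cdot C^{-1}(\omega)$ and $\pr(f^p\omega)=f\cdot\pr(\omega)$. Therefore
\[
(\pr-C^{-1})\Big(\sum_jf_j\omega_j\Big)=\pr\Big(\sum_l\big(f_l-\sum_ja_{lj}f_j^p\big)\omega_l\Big).
\]
The endomorphism $(f_l)\mapsto(f_l-\sum_ja_{lj}f_j^p)$ of the group scheme $\mathbb G_{a,T}^d$ is \'etale. It is surjective, as the fibres of this group scheme are connected. So it is surjective on $T$-points, and the cokernel vanishes.
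\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
We take $\cX=\cX_U$ for a small enough $U$. Statement (1) holds for every $U$, because $Z_{U,\bar k}$ contains a copy of $B_{\bar k}$. The ``only if'' part of (2) follows from (1) and Theorem \ref{kernel}.

The group $\rH^i_{\et}(B_{\bar k},\Z/p^n)$ is finite. So it suffices to fix a class $x$ with $p^cx=0$, and to show that it dies on $\cX_{U,C}$ for some $U$.

We have $\mu^h\in\xi^hA_{\inf}$ and $\varphi(\mu^h)=\varphi(\xi)^h\mu^h$. So $\mu^h$ is an element of $\rH^0(\Z_p(h)(\cO_C))$. It defines a map of \'etale sheaves
\[
\mu^h\colon\Z/p^n\to\Z/p^n(h)
\]
on every formal scheme over $\cO_C$.

The ring $R$ is quasiregular semiperfectoid, and $\Prism^{(1)}_{R/A_{\inf}}=D$ by \cite[Example 7.9 and Corollary 2.39]{BS1}. Its Nygaard filtration is $\Fil^h_{\mathrm N}=\{y\in D\mid\varphi(y)\in p^hD\}$; see \cite[\S12]{BS1} and \cite[\S5.6]{BL}. By the definition of $c$, the element $y=\mu^h/p^c$ lies in $D$. It satisfies $\varphi(y)=\varphi(\xi)^hy\in p^hD$. Hence $y\in\rH^0(\Z_p(h)(R))$, and on every $R$-scheme the map $\mu^h$ is divisible by $p^c$.

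Since $Z_{U,\cO_C}$ is an $R$-scheme, the class
\[
\mu^hx\in\rH^{h+1}\big(\Z/p^n(h)(\cX_{U,\cO_C})\big)
\]
restricts to zero on it. So $\mu^hx$ comes from the cohomology of the pair. By Proposition \ref{rigidity}, it vanishes after shrinking $U$.

Modulo $p^n$, inverting $\xi$ makes $\mu$ invertible and makes $\can$ an isomorphism. Division by $\mu^h$ therefore defines a map
\[
\Z/p^n(h)\to\big(\Prism^{(1)}[1/\xi]/p^n\big)^{\varphi=1}\cong\big(\Prism[1/\xi]/p^n\big)^{\varphi=1}.
\]
Its composite with $\mu^h$ is the unit map. By \eqref{etale}, it sends $\mu^hx$ to $\Sp^i_n(x)$. So $\Sp^i_n(x)=0$.
\end{proof}

\begin{corollary}\label{sharp}
Assume $n\ge c$. There is a smooth $1$-convex $\cX$ over $\cO_K$ such that $\ker(\Sp^i_n)$ has an element of order $p^c$, and such that $\rH^i_n(\s)$ has a finite subcrystal $M$ with
\[
\Ann(M)+(u)=(p^c,u).
\]
\end{corollary}

\begin{proof}
Let $B$ be the $i$-th power of an elliptic curve over $\cO_K$ with ordinary reduction. Then $\rH^i_{\et}(B_{\bar k},\Z/p^n)\cong\Z/p^n$ contains a class of order $p^c$. This class comes from $B_{k'}$ for some finite extension $k'/k$.

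Take $\cX$ as in Theorem \ref{example}, and replace it by $\cX\otimes_WW(k')$, regarded as a formal scheme over $\cO_K$. Our class pulls back to a class $x\in\rH^i_{\et}(\cX_0,\Z/p^n)$. Over each embedding $k'\to\bar k$, it is the pullback of a Galois conjugate of the original class. So $x$ has order $p^c$ on $\cX_{\bar k}$, and it dies on $\cX_C$.

By Lemma \ref{class}, the module $M=\s\tilde x$ is a finite subcrystal, and $\Ann(M)+(u)$ contains no $p^\gamma$ with $\gamma<c$. By Theorem \ref{main}, it contains $p^c$.
\end{proof}

\begin{thebibliography}{AMMN}

\bibitem[AY]{AY} Abhinandan and A.~Youcis, \emph{An integral comparison of crystalline and de Rham cohomology}, arXiv:2507.17631.

\bibitem[AMMN]{AMMN} B.~Antieau, A.~Mathew, M.~Morrow and T.~Nikolaus, \emph{On the Beilinson fiber square}, Duke Math. J. \textbf{171} (2022).

\bibitem[Ber]{Ber} L.~Berger, \emph{Limites de repr\'esentations cristallines}, Compos. Math. \textbf{140} (2004).

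\bibitem[BL]{BL} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BMS1]{BMS1} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BMS2]{BMS2} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Topological Hochschild homology and integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[BS1]{BS1} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. \textbf{196} (2022).

\bibitem[BS2]{BS2} B.~Bhatt and P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. \textbf{11} (2023).

\bibitem[Bon]{Bon} M.~V.~Bondarko, \emph{Finite flat commutative group schemes over complete discrete valuation fields: classification, structural results; application to reduction of Abelian varieties}, arXiv:math/0412524.

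\bibitem[GL]{GL} O.~Gabber and S.~Li, \emph{Bounding crystalline torsion from \'etale torsion}, arXiv:2506.13543.

\bibitem[Ill]{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{12} (1979).

\bibitem[LL1]{LL1} S.~Li and T.~Liu, \emph{Comparison of prismatic cohomology and derived de Rham cohomology}, J. Eur. Math. Soc. \textbf{27} (2025).

\bibitem[LL2]{LL2} S.~Li and T.~Liu, \emph{On the $u^\infty$-torsion submodule of prismatic cohomology}, arXiv:2204.03411. Numbering follows the arXiv version.

\end{thebibliography}

\end{document}
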